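\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mtheorem}{Main Theorem}
\swapnumbers
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}[corollary]{Remark}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Des}{\mathsf{Des}}
\newcommand{\Peak}{\mathsf{Peak}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\stars}{\begin{center} $*$ $*$ $*$ \end{center}}

\title{The peak algebra from the subwords of a single word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The sums of permutations with a common peak set span a left ideal $\PP_n$ of
the descent algebra $\DD_n$, and its dimension is a Fibonacci number. This is
Schocker's refinement of a theorem of Nyman. We prove it directly from the
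definitions. By the distributive law, products of sums of subwords of any fixed
word span a space that is stable under $\DD_n$. For the word $1\,2\cdots n$
this space is $\DD_n$, and for the word $n\cdots2\,1\,1\,2\cdots n$ it is
$\PP_n$. In particular, Solomon's theorem is obtained along the way.
\end{abstract}

\section{Introduction}

Write a permutation $\pi\in S_n$ as the word $(1\pi)(2\pi)\cdots(n\pi)$. Its
\emph{descent set} is
\[
\Des(\pi):=\{\,i\mid 1\le i<n,\ i\pi>(i+1)\pi\,\}.
\]
Let $K$ be a field of characteristic $0$, and let $\DD_n\subseteq KS_n$ be
spanned by the sums
\[
\Delta^D:=\sum_{\Des(\pi)=D}\pi,\qquad D\subseteq\{1,\ldots,n-1\}.
\]
Solomon proved that $\DD_n$ is closed under multiplication (\cite{solomon}).

\stars

The \emph{peak set} of $\pi$ is
\[
\Peak(\pi):=\{\,i\mid 1<i<n,\ (i-1)\pi<i\pi>(i+1)\pi\,\}.
\]
Nyman showed that grouping permutations by peak set also produces an algebra
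(\cite{nyman}). Our subject is the following stronger statement, due to Schocker
(\cite[Main Theorem~1]{schocker}). Put $f_0=f_1=f_2=1$ and
$f_n=f_{n-1}+f_{n-2}$ for $n\ge3$.

\begin{mtheorem}\label{main}
For every $n\ge0$, the sums
\[
\Pi^P:=\sum_{\Peak(\pi)=P}\pi,\qquad P\subseteq\{2,\ldots,n-1\},
\]
span a left ideal $\PP_n$ of $\DD_n$, and $\dim\PP_n=f_n$.
\end{mtheorem}

Several approaches to $\PP_n$ are known. Nyman, and later Petersen
(\cite{petersen}), use Stembridge's enriched $P$-partitions (\cite{stembridge}).
Aguiar, Bergeron and Nyman work with signed permutations (\cite{abn}). Bergeron,
Hivert and Thibon (\cite[Section~2]{bht}) deduce the theorem quickly from two
substantial results of \cite{klt}: the expansion of the $(1-q)$-transform of a
ribbon, and the diagonalization of that transform by Lie idempotents. Two of the
three proofs in \cite{schocker} depend on the Hopf algebra structure of
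$\bigoplus_n\DD_n$.

The remaining one (\cite[Section~4]{schocker}, reworked in
\cite[Section~1]{bh}) is the most elementary proof known to us. It builds on
the method of Atkinson (\cite{atkinson}) and has three parts. Descent classes
are shown to be connected under exchanges of non-adjacent letters $i$, $i+1$.
An involution on factorizations then gives Solomon's theorem. Finally, a second
connectivity argument shows that allowing every exchange of $1$ and $2$ merges
the descent classes into the peak classes.

\stars

The proof below needs no connectivity argument, involution or coproduct, and it
quotes no earlier result. One short computation, valid for an arbitrary word,
gives both Solomon's theorem and the ideal property. It is carried out in
Section~\ref{subwords}. Section~\ref{peaks} supplies the word that belongs to
$\PP_n$.

The ingredients have precedents. For the word $1\,2\cdots n$, Main
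Theorem~\ref{rule} is the multiplication rule of Garsia and Remmel
(\cite{garsia-remmel}). In general it is a concrete form of the computation with
group-like series found in \cite[Chapter~9]{reutenauer},
\cite[Section~5]{ncsf} and \cite[Section~5]{schocker}. The spanning elements in
Section~\ref{peaks} are Schocker's $\tilde\Xi^r$, which already occur in
\cite{klt}, and their expansion \eqref{expansion} is part of
\cite[Proposition~3.4]{schocker}. Triangularity arguments like ours appear in
\cite{stembridge} and \cite[Section~4.4]{bht}. Setting words with a repeated
letter equal to zero is a device of Milnor (\cite{milnor}), and a palindromic
product similar to our word was used by Fomin and Kirillov in the nilCoxeter
algebra (\cite{fk}). What we add is the use of the $\tilde\Xi^r$ as subword
sums, which makes the theory around them unnecessary.

We write $\ul n:=\{1,\ldots,n\}$. The product of $KS_n$ is denoted by $*$, and
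$i(\pi*\sigma)=(i\pi)\sigma$, as in \cite{schocker}. Since $\PP_0=\DD_0=K$, we
fix $n\ge1$.

\section{Sums of subwords}\label{subwords}

This section attaches to each word a subspace of $KS_n$ that is stable under
left multiplication by $\DD_n$.

Let $A$ be the algebra of $K$-linear combinations of words over $\ul n$, under
concatenation, with the convention that
\begin{center}
\emph{every word with a repeated letter is zero.}
\end{center}
The nonzero words of length $n$ are the permutations, so they span $KS_n$. For
a word $x$ and a set $T$ of positions, let $x_T$ be the subword formed by the
letters in these positions, read from left to right.

If $q=(q_1,\ldots,q_k)$ is a sequence of positive integers with sum $n$, write
$q\models n$ and put
\[
\ell(q):=k,\qquad D(q):=\{q_1+\cdots+q_i\mid 1\le i<k\},\qquad
\Xi^q:=\sum_{D\subseteq D(q)}\Delta^D.
\]
The $\Xi^q$ span $\DD_n$, by inclusion and exclusion. Cutting a permutation into
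consecutive pieces of lengths $q_1,\ldots,q_k$ gives its \emph{$q$-blocks}, and
$\Xi^q$ is the sum of the permutations whose $q$-blocks are increasing.

For $\pi\in S_n$ and any word $x=x_1\cdots x_n$, we have
$\pi*x=x_{1\pi}\cdots x_{n\pi}$. (If $x$ repeats a letter, both sides are zero.)
Hence
\begin{equation}\label{deal}
\Xi^q*x=\sum x_{I_1}\cdots x_{I_k},
\end{equation}
summed over all partitions $(I_1,\ldots,I_k)$ of $\ul n$ with $|I_i|=q_i$. In
other words, $\Xi^q$ deals the letters of $x$ into piles of sizes
$q_1,\ldots,q_k$ in all possible ways, keeps their order within each pile, and
concatenates the piles.

Now fix a word $w$ over $\ul n$, of any length $m$ and with repetitions allowed.
For $d\ge0$ and $r=(r_1,\ldots,r_l)\models n$, define
\[
s_d:=\sum_{T\subseteq\ul m,\ |T|=d}w_T\ \in A,
\qquad
s^r:=s_{r_1}\cdots s_{r_l}\ \in KS_n.
\]
Note that $s_0$ is the identity of $A$. Let $\MM(q,r)$ be the set of $k\times l$
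matrices of nonnegative integers with row sums $q_1,\ldots,q_k$ and column sums
$r_1,\ldots,r_l$. For such a matrix $M$, let $c(M)\models n$ list its nonzero
entries, row by row.

\begin{mtheorem}\label{rule}
For every word $w$ and all $q,r\models n$,
\[
\Xi^q*s^r=\sum_{M\in\MM(q,r)}s^{c(M)}.
\]
In particular, the span of the $s^r$, $r\models n$, is stable under left
multiplication by $\DD_n$.
\end{mtheorem}

\begin{proof}
The element $s^r$ is the sum of the words $w_{T_1}\cdots w_{T_l}$, where
$T_j\subseteq\ul m$ and $|T_j|=r_j$. To deal such a word is to split each $T_j$
into disjoint sets $T_{1j},\ldots,T_{kj}$, with $T_{ij}$ going to pile $i$. So
\eqref{deal} gives
\[
\Xi^q*s^r=\sum\,(w_{T_{11}}\cdots w_{T_{1l}})\cdots(w_{T_{k1}}\cdots w_{T_{kl}}).
\]
The sum is over all arrays $(T_{ij})$ of subsets of $\ul m$ such that the matrix
$M=(|T_{ij}|)$ lies in $\MM(q,r)$ and the sets in each column are pairwise
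disjoint.

The disjointness condition may be dropped, because an array that violates it
repeats a letter and contributes zero. For fixed $M$, the sets $T_{ij}$ then vary
independently, and the sum factors as $s^{c(M)}$.
\end{proof}

\begin{corollary}[Solomon]\label{sol}
$\DD_n$ is a sub-algebra of $KS_n$.
\end{corollary}

\begin{proof}
For $w=1\,2\cdots n$, the element $s_d$ is the sum of the increasing words of
length $d$. Thus $s^r=\Xi^r$.
\end{proof}

\section{The peak algebra}\label{peaks}

It remains to find a word for which the $s^r$ span $\PP_n$, and to count peak
sets.

Call $P\subseteq\{2,\ldots,n-1\}$ \emph{sparse} if it contains no two consecutive
integers. Every peak set is sparse. Conversely, a sparse set $P$ is the peak set
of the word obtained from $1\,2\cdots n$ by exchanging $p$ and $p+1$ for each
$p\in P$. The $\Pi^P$ with $P$ sparse are therefore nonzero. They have disjoint
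supports, so they form a basis of $\PP_n$.

\begin{mtheorem}\label{span}
For $w=n\cdots2\,1\,1\,2\cdots n$, the elements $s^r$, $r\models n$, span $\PP_n$.
\end{mtheorem}

\begin{proof}
Let $u$ be a nonempty word without repeated letters. It occurs as a subword of
$w$ once for each way of cutting it into a decreasing word followed by an
increasing word, either of which may be empty. If $u$ has a peak, there is no
such cut. Otherwise $u$ falls to its least letter and then rises, and there are
exactly two cuts, one on each side of that letter. So, for $d\ge1$, the element
$s_d$ is twice the sum of the words of length $d$ without a peak.

Consequently, $s^r$ is $2^{\ell(r)}$ times the sum of the permutations with no
peak in the interior of an $r$-block. That is,
\begin{equation}\label{expansion}
s^r=2^{\ell(r)}\,V^r,\qquad\text{where}\quad
V^r:=\sum_{\substack{Q\text{ sparse}\\ Q\subseteq D(r)\cup(D(r)+1)}}\Pi^Q\ \in\PP_n.
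\end{equation}

Conversely, let $P$ be sparse, and choose $r$ with $D(r)=P-1$. Then
$D(r)\cup(D(r)+1)$ is the union of the pairs $\{p-1,p\}$, $p\in P$. A sparse
subset $Q$ of this union takes at most one element from each pair. Hence either
$Q=P$, or the elements of $Q$ have a smaller sum than those of $P$. By
\eqref{expansion} and induction on this sum, $\Pi^P$ lies in the span of the
$s^r$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
The descent set of a permutation determines its peak set, so
$\PP_n\subseteq\DD_n$. By Main Theorems~\ref{rule} and~\ref{span}, $\PP_n$ is a
left ideal of $\DD_n$.

Its dimension is the number of sparse subsets of $\{2,\ldots,n-1\}$, which is $1$
for $n\le2$. For $n\ge3$, those avoiding $n-1$ are the sparse subsets of
$\{2,\ldots,n-2\}$, and the others arise by adjoining $n-1$ to a sparse subset of
$\{2,\ldots,n-3\}$. The dimension is thus $f_{n-1}+f_{n-2}=f_n$, by induction.
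\end{proof}

\stars

\begin{remark}
The argument also describes the module structure. Substituting
\eqref{expansion} into Main Theorem~\ref{rule} gives
\[
\Xi^q*V^r=\sum_{M\in\MM(q,r)}2^{\,\ell(c(M))-\ell(r)}\;V^{c(M)}.
\]
No column of $M$ is zero, so the exponents are nonnegative and this is an
identity in $\mathbb{Z}S_n$. The induction above expresses each $\Pi^P$ as an
integral combination of the $V^r$. Hence Main Theorem~\ref{main} holds over any
commutative ring, with $\PP_n$ free of rank $f_n$.

For $r=(n)$, the identity reads $\Xi^q*\Pi^\emptyset=2^{\ell(q)-1}V^q$. Whenever
$2$ is invertible, it follows that $\PP_n=\DD_n*\Pi^\emptyset$. This recovers the
description of $\PP_n$ as a principal left ideal in
\cite[Main Theorem~5]{schocker}.
\end{remark}

\end{document}
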